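# A short proof that the strong Ramsey game for $K_{2,t+1}(t-2)$ on two boards is a draw

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ai, Gao, Xu and Yan proved that, for every $t\ge3$, the first player cannot win the strong Ramsey game on $K_n\sqcup K_n$ with target $K_{2,t+1}(t-2)$ in a bounded number of moves. We give a short, self-contained proof that is uniform in $t$. The second player defends one board by a single parity rule. The analysis of the other board reduces to counting the leaves of her star that her opponent has touched.

## 1. Introduction

In the strong Ramsey game on a graph $\mathcal B$ with target $H$, Red (he) and Blue (she) alternately claim unclaimed edges of $\mathcal B$, and Red starts. The first player to own a copy of $H$ wins. Let $L(\mathcal B,H)$ be the least number of his own moves in which Red can force a win, or $\infty$ if there is no such number.

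Fix $t\ge 3$. Throughout, $H=K_{2,t+1}(t-2)$. This graph has two non-adjacent *centres* with $t+1$ common neighbours, and $t-2$ further pendant edges at one centre. Thus $H$ is connected, it has $2t+1$ vertices and $3t$ edges, and every edge contains a centre.

**Theorem.** *For all $t\ge3$ and $n\ge 6t+1$,*
$$L(K_n\sqcup K_n,H)\ge n-3t .$$
*In particular, for every constant $C$ we have $L(K_n\sqcup K_n,H)>C$ for all large $n$. On two infinite complete graphs, Blue can prevent Red from ever winning.*

### Previous work

Beck [2] asked whether Red wins in a bounded number of moves on $K_n$ when the target is a fixed clique. Hefetz, Kusch, Narins, Pokrovskiy, Requilé and Sarid [5] found a 5-uniform target for which he cannot do so on the complete 5-uniform hypergraph. David, Hartarsky and Tiba [4] found a 4-uniform example, and showed that $K_6\setminus K_4$ is an example on $K_n\sqcup K_n$.

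The unboundedness in the Theorem is the main result of Ai, Gao, Xu and Yan [1, Theorem 1.3], and theirs is the only earlier proof I know. Bowler and Ortmüller [3] adapted it to a 3-uniform version of $H$. Their argument uses a choice of the vertex common to all hyperedges, which is not available for graphs.

### What is new

The contribution is the proof; the explicit linear bound is only a by-product. There are two simplifications.

* **The attack.** In [1], Blue's choice of edges depends on whether Red's graph is a star and on its degrees. The verification reconstructs Red's possible graphs, with an additional case for $t=3$. Here Blue simply prefers the set $T$ of leaves that Red has touched. Three short estimates of $|T|$ (Lemma 2) show both that Red has no threat and that Blue can keep threatening safely.
* **The defence.** In [1], Blue follows three response rules and maintains a changing set of vertices. Here she follows one parity rule (Lemma 1, which replaces [1, Claim 2.2]). The lemma concerns a single board, and the rest of the proof uses it only through a count of passes.

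Blue's overall plan is that of [1]: defend one pair of centres, build a star, and attach a second centre to its leaves. Drawing by an endless sequence of threats goes back to [5]; see also [4] and the Distraction Lemma of [3]. Naming the ends of Blue's first edge only after Red's reply is a device also used in [4]. No result from these papers is assumed.

## 2. Delaying Red on one board

**Lemma 1.** *Suppose that Red claims edges of a complete graph one at a time, and that after each of his moves Blue either claims an edge or passes. Blue has a strategy, beginning with $2t$ passes, under which Red cannot complete a copy of $H$ before she has passed $3t$ times.*

*Proof.* Blue passes after each of Red's first $2t$ moves. If his first $2t+1$ edges lie in no copy of $H$, then he needs at least $3t+1$ moves, and she keeps passing.

Otherwise fix such a copy, with centres $p$ and $q$. For each vertex $s\notin\{p,q\}$, call $ps$ and $qs$ *spokes*, each the *partner* of the other. Let $W$ be the number of red spokes whose partner is not blue. At present $W=2t+1$. From now on Blue uses this rule:

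> If $W=2t+1$, claim the unclaimed partner of a red spoke. Otherwise pass.

Such a partner exists because $W$ is odd, and claiming it lowers $W$ to $2t$. A move by Red raises $W$ by at most one, and only if it is a spoke. Hence $W\le 2t+1$ always, and Blue passes after every non-spoke.

A red copy of $H$ with centres $p,q$ would give $W\ge 2t+2$, so it never appears. Every other copy contains at least $t+1$ non-spokes:

* If exactly one centre lies in $\{p,q\}$, then none of the $t+1$ two-edge paths between the centres consists of two spokes.
* If neither does, then every spoke in the copy joins $p$ or $q$ to a centre. There are at most four of these, and $3t-4\ge t+1$.

So Red claims at least $t$ non-spokes before the move that completes $H$. Each gives Blue a pass in addition to her first $2t$. ∎

## 3. Proof of the Theorem

A vertex is *fresh* if it lies on no claimed edge. A *threat* is a copy of $H$ with one edge unclaimed and all the others red. A *hub* is a vertex in the two-vertex class of a red $K_{2,t}$. The unclaimed edge of a threat lies on at most one of the $t+1$ paths between its centres, so

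$$\text{both centres of a threat are hubs.}\tag{1}$$

Call the boards $A$ and $B$, with Red's first edge on $A$. Blue follows Lemma 1 on $A$. Call a move of Red *free* if it is on $B$, or if it is on $A$ and the lemma tells Blue to pass. After each free move, Blue plays on $B$. Thus Red's free moves alternate with Blue's moves on $B$, and his first $2t$ moves are all free.

**Red cannot win before Blue's $3t$-th move on $B$.** On $A$ this is Lemma 1. On $B$ it holds because he never has more edges there than she has.

We now describe Blue's moves on $B$.

**Step 1 ($2t-1$ moves).** Blue claims any edge. Let $g$ be Red's reply, his second edge. Some end of Blue's edge is not on $g$; call the *other* end $u$. Blue then joins $u$ to a fresh vertex $2t-2$ times. She obtains a star with centre $u$ and a set $X$ of $2t-1$ leaves, and $g$ has no end in $X$.

**Step 2 ($t$ moves).** When Blue is about to make her $2t$-th move on $B$, call the red edges then on $B$ *old*. They come from Red's moves $2,\dots,2t$, so there are at most $2t-1$ of them. Put
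$$T=\{x\in X: x\text{ lies on an old edge}\}.$$
Blue picks a fresh vertex $v$ and claims $t$ of the $2t-1$ edges $vx$ with $x\in X$, **choosing $x\in T$ whenever possible**. She can get $t$ of these edges because she is the first to play on them.

Consider the position just before Blue's $3t$-th move on $B$. If some edge from $v$ to $X$ is unclaimed, she claims it, completes $H$ and wins. So assume that Red owns the other $t-1$ edges from $v$ to $X$, and call them *blocks*. He has made $t$ free moves since $v$ was picked. His graph on $B$ therefore consists of

* at most $2t-1$ old edges, none containing $v$;
* the $t-1$ blocks;
* at most one further edge, the *spare*.

**Lemma 2.** *In this position:*

*(a) if $v$ is a hub, then $|T|\ge 2t-2$;*

*(b) if $u$ is a hub, then $|T|\le 3$;*

*(c) if there is a threat on $B$, then $v$ is a hub and $|T|\le 2t-3$.*

*Proof.* (a) A red $K_{2,t}$ with two-vertex class $\{v,z\}$ has $t$ edges at $v$. These must be the blocks and the spare. So for every block $vy$ the edge $zy$ is old, and $y\in T$. The edge $vy$ was available at Blue's last move on $B$ before this block, so that move also joined $v$ to $T$. Thus each player has at least $t-1$ edges from $v$ to $T$.

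(b) Let $K$ be a red $K_{2,t}$ with two-vertex class $\{u,z\}$. All edges from $u$ to $X$ are blue, so no vertex of $K$ other than $z$ can lie in $X$. Hence $K$ contains at most one block, and so at least $2t-2$ old edges. At most one old edge lies outside $K$, and $T$ can contain only its two ends and $z$.

(c) A threat has $3t-1$ red edges. So it contains all of Red's edges on $B$, and there are exactly $2t-1$ old edges. In particular it contains $g$ and every vertex of $T$.

One centre $z$ lies on $g$, so $z\notin X\cup\{v\}$. The blocks miss $z$, so they all contain the other centre. There are $t-1\ge2$ blocks, so this centre is $v$, and $v$ is a hub by (1).

In the threat, $v$ has at least $t+1$ neighbours, of which only $t-1$ lie in $X$. Two neighbours outside $X$, together with $z$ and $v$, give four vertices of the threat outside $T$. Hence $|T|\le(2t+1)-4$. ∎

Since $2t-2>3$, parts (a) and (b) show that **some $c\in\{u,v\}$ is not a hub**. Parts (a) and (c) show that there is no threat on $B$. At least $t-1$ of Red's $3t$ free moves were on $B$, so Blue has passed at most $2t+1<3t$ times on $A$. By Lemma 1 there is no threat on $A$ either. So **there is no threat**.

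**Step 3 (repeated).** Write $\{u,v\}=\{c,c'\}$. Blue claims $c'w$ for a fresh vertex $w$ of $B$. The edge $cw$ would now complete a blue $H$. As there is no threat, Red must claim $cw$ or lose.

This edge is pendant in his graph, so it lies in no red $K_{2,t}$ and creates no hub. Thus neither $c$ nor $w$ is a hub, and by (1) the edge $cw$ lies in no threat. So $c$ is still not a hub, there is still no threat, and Blue can repeat Step 3 while fresh vertices remain.

On infinite boards Red therefore never wins. On finite boards, at most $(2t+1)+2\cdot 2t=6t+1$ vertices of $B$ are used before Step 3, namely $X\cup\{u,v\}$ and the ends of the old and spare edges. So for $n\ge6t+1$, Steps 1 and 2 can be carried out and Step 3 can be played $n-6t-1$ times. Hence Red does not win in his first $3t+(n-6t-1)=n-3t-1$ moves. ∎
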